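\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NEb}{\overline{\mathrm{NE}}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRp}{\RR_{\ge0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cone}{Cone}

\title{Stratum classes and the number of extremal rays of a successive blowup}
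\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14M25, 05A18}
\keywords{cone of curves, extremal ray, blowup, Bell number}

\begin{document}

\begin{abstract}
Let $Z_1,\dotsc,Z_n$ be distinct subvarieties of codimension at least two with simple normal crossings in a normal variety $X$ of any characteristic, and let $\tilde X$ be obtained by blowing up their dominant transforms in an arbitrary order.
We attach an explicit curve class to each connected component of each intersection of the centers, and we prove that these classes generate $\NEb(\tilde X/X)$.
This removes the hypothesis on the order from Masamura's cone theorem and determines the cone for every configuration.
We then prove that the largest possible number of extremal rays is $B_n\exp(-\Theta(\sqrt n))$, where $B_n$ is the Bell number.
\end{abstract}

\maketitle
\tableofcontents

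\section{Introduction}

The contractions of a variety over a base are governed by the faces of its relative cone of curves.
Mori theory describes the part of this cone on which the canonical class is negative, but the whole cone is known for few classes of morphisms.
Toric morphisms form one such class \cite{Reid,CvR}.
Composites of smooth blowups can be much more complicated, because their cones depend on how the centers meet.

We consider the following composites.
Let $X$ be a normal variety, and let $Z_1,\dotsc,Z_n\subseteq X$ be distinct subvarieties of codimension at least two with simple normal crossings.
Blow up $Z_1$, then the dominant transform of $Z_2$, and so on, to obtain $\pi\colon\tilde X\to X$.
Here the \emph{dominant transform} of a subvariety is its inverse image if it lies in the center, and its strict transform otherwise \cite[Definition~2.7]{Li}.
Let $E_1,\dotsc,E_n$ be the exceptional prime divisors.
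We identify the class of a contracted curve $C$ with the vector of the numbers $C_i=E_i\cdot C$.
Put
\[
\tau(i)=\min\{h\mid Z_h\supseteq Z_i\},
\]
and call the order \emph{admissible} if $\tau(i)=i$ for all $i$.
For an admissible order, every center is a strict transform.

The case of two centers was studied by Masamura--Yoshida \cite{MY}.
For any $n$ and an admissible order, Masamura proved that $\NEb(\tilde X/X)$ is generated by \emph{elementary curves} \cite[Theorem~1.1]{Mas}.
These are the curves whose first nonzero entry is $C_s=-1$ and which satisfy $-|\{h<i\mid C_h=1\}|\le C_i\le1$ for $i>s$.
He deduced that the number $r(\tilde X/X)$ of extremal rays is at most $1+B_1+\dotsb+B_{n-1}$, where $B_i$ is the $i$-th Bell number \cite[Proposition~4.8]{Mas}.
He also showed that each vector satisfying these conditions is extremal for some configuration, and that the theorem fails without simple normal crossings \cite[Proposition~4.10, Example~4.14]{Mas}.

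These results leave three questions: what happens for other orders, which classes generate the cone of a given configuration, and how many of them can be extremal at once.
Our first theorem answers the first two.

A \emph{stratum} is a pair $(I,S)$, where $I\subseteq\{1,\dotsc,n\}$ is nonempty and $S$ is a connected component of $Z_I=\bigcap_{i\in I}Z_i$.
We attach to it a \emph{stratum class} $\gamma(I,S)\in\ZZ^n$.
For an admissible order, it is computed as follows.
Near a point of $S$, write each center through that point as $Z_i=V(x_j\mid j\in J_i)$, and let $v_i$ be the indicator vector of $J_i$.
Put $g=\min I$, and let $w$ be the coordinatewise maximum of $v_g$ and $\sum_{i\in I\setminus\{g\}}v_i$.
Then
\begin{equation}\label{eq:greedy}
\gamma(I,S)_i=\mathbf 1_{i\in I\setminus\{g\}}-t_i,
\qquad
t_i=\min_{j\in J_i}\Bigl(w-\sum_{h<i}t_hv_h\Bigr)_j,
\end{equation}
with $t_i=0$ for the centers that miss the point.
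Definition~\ref{def:class} treats arbitrary orders.

\begin{thm}[Theorem~\ref{thm:cone}]\label{intro:cone}
Let $X$ be a normal variety over an algebraically closed field, and let $Z_1,\dotsc,Z_n$ be distinct subvarieties of codimension at least two with simple normal crossings, listed in any order.
Then
\[
\NEb(\tilde X/X)=\sum_{(I,S)}\RRp\,\gamma(I,S).
\]
Every extremal ray is spanned by a smooth rational curve $C$ whose class is a stratum class and which satisfies, for some index $s$,
\[
C_s=-1,\qquad
-\bigl|\{h\mid C_h=1,\ \tau(h)\le\tau(i)\}\bigr|\le C_i\le1\quad(i\ne s).
\]
If the order is admissible, then $C$ is elementary.
\end{thm}

Arbitrary orders give varieties that no admissible order of the same centers gives (Example~\ref{exa:new}), and all their faces can be contracted (Corollary~\ref{cor:bpf}).
If the intersections $Z_I$ are connected, as for coordinate subspaces, then the theorem gives $r(\tilde X/X)<2^n$.
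This is optimal up to a factor $O(\sqrt n)$ (Corollary~\ref{cor:connected}).

Our second theorem answers the third question.
Let $r_n$ be the maximum of $r(\tilde X/X)$ over all configurations of $n$ centers as in Theorem~\ref{intro:cone}, and let $r_n^{\mathrm{adm}}$ be the maximum over those whose order is admissible.

\begin{thm}[Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{intro:count}
There are absolute constants $c,c'>0$ such that, over every algebraically closed field and for all large $n$,
\[
B_n\,e^{-c'\sqrt n}\le r_n^{\mathrm{adm}}\le r_n\le B_n\,e^{-c\sqrt n}.
\]
\end{thm}

Since $B_n\le nB_{n-1}$, the bound of \cite{Mas} can thus be lowered by a factor $e^{\Theta(\sqrt n)}$, and by no more.
We do not determine the best constant in the exponent.

The proofs go as follows.
As in \cite{Mas}, we pass to toric models by \'etale base change.
For an extremal wall, we look at the first subdivision that separates its two sides.
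At that stage the wall relation can be read off from a stratum, which gives Theorem~\ref{intro:cone}.
For the upper bound in Theorem~\ref{intro:count}, we show that a single typical extremal curve forces $\sqrt n$ coefficients of every nef divisor to decrease geometrically.
The candidate vectors then fall into long chains, each containing at most one extremal class, in the spirit of Erd\H{o}s's antichain argument \cite{Erdos}.
For the lower bound, we refine the construction of \cite[Proposition~4.10]{Mas} and glue many such configurations into one variety.
We make the resulting classes simultaneously extremal by choosing them on a sphere, following Behrend \cite{Behrend}.
Both counts use Stam's urn model for set partitions \cite{Stam}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:setup} contains the notation and the toric facts that we use, and Section~\ref{sec:model} extends the local models to arbitrary orders.
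Theorem~\ref{intro:cone} is proved in Section~\ref{sec:cone}, and Theorem~\ref{intro:count} in Section~\ref{sec:count}.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Notation and conventions}

The ground field is algebraically closed, of any characteristic.
Varieties and subvarieties are irreducible.
We write $e_j$ and $\eps_i$ for the standard bases of $\RR^d$ and $\RR^n$.
Inequalities between vectors and positive parts $z^+$ are taken coordinatewise.
For $J\subseteq\{1,\dotsc,d\}$, put $\sigma(J)=\Cone(e_j\mid j\in J)$.
The \emph{generators} of a cone or a fan are the primitive generators of its rays.

\subsection{Successive blowups in an arbitrary order}

\begin{setting}\label{set:main}
Let $X$ be a normal variety, and let $Z_1,\dotsc,Z_n$ be distinct closed subvarieties of codimension at least two.
Assume that they have \emph{simple normal crossings}: each closed point $p\in\bigcup_iZ_i$ has a regular system of parameters $x_1,\dotsc,x_d$ in which every $Z_i$ through $p$ has ideal $(x_j\mid j\in J_i)$ for some set $J_i$.

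Put $X^{(0)}=X$ and $Z_i^{(0)}=Z_i$.
Let $X^{(g)}$ be the blowup of $X^{(g-1)}$ along $Z_g^{(g-1)}$, and let $Z_i^{(g)}$ be the dominant transform of $Z_i^{(g-1)}$ for every $i$.
Put $\tilde X=X^{(n)}$ and $E_i=Z_i^{(n)}$, and let $\pi\colon\tilde X\to X$ be the composite.
\end{setting}

The parameters at $p$ define an \'etale morphism $U\to\AA^d$ on a neighborhood $U$ of $p$.
We shrink $U$ so that it meets only the centers through $p$, and so that each of these is the inverse image of $V(x_j\mid j\in J_i)$.
We call the result a \emph{chart} at $p$, and put $v_i=\sum_{j\in J_i}e_j$.
In a chart we skip the indices $i$ with $p\notin Z_i$, and set the corresponding entries of curve classes to zero.

If $p\in Z_i$, then irreducibility shows that $Z_i\subseteq Z_h$ if and only if $p\in Z_h$ and $J_h\subseteq J_i$.
Note also that $\tau(\tau(i))=\tau(i)$, and that $Z_i\subseteq Z_h$ implies $\tau(i)\le\tau(h)$.

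\subsection{Toric geometry}

Let $\Sigma$ be a smooth fan with support $\RRp^d$ whose toric variety $Y$ is projective over $\AA^d$.
Let $D_u$ be the invariant divisor of a generator $u$.
We use the following facts; see \cite[\S\S6.1, 6.3, 6.4]{CLS} and \cite{CvR}.
\begin{enumerate}
\item[(T1)] A \emph{wall}, that is, a common facet of two maximal cones, defines a curve $C\cong\PP^1$ over the origin.
These curves generate $\NEb(Y/\AA^d)$.
\item[(T2)] The integers $b_u=D_u\cdot C$ satisfy the \emph{wall relation} $\sum b_uu=0$.
They vanish outside the set of the $d+1$ generators of the two cones, and they equal $1$ at the two of these that lie off the wall.
\item[(T3)] Let $\Phi\colon\RRp^d\to\RR$ be linear on each cone, and put $D=-\sum\Phi(u)D_u$.
Then $D\cdot C=0$ if and only if $\Phi$ is linear across the wall, and $D$ is nef over $\AA^d$ if and only if $\Phi$ is concave.
If $D$ is integral and nef, then it is base-point-free.
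\end{enumerate}

\section{Local coordinate models}\label{sec:model}

This section adapts \cite[\S3]{Mas} to dominant transforms.
Fix a chart.
Let $\Sigma^{(g)}$ be obtained from the orthant by the star subdivisions at $v_1,\dotsc,v_g$, and put $\Sigma=\Sigma^{(n)}$.
Let $F_i^{(g)}$ be the set of generators of the smallest cone of $\Sigma^{(g)}$ containing $v_i$.

\begin{prop}\label{prop:model}
In Setting~\ref{set:main}, the following hold for every chart and $0\le g\le n$.
\begin{enumerate}
\item The fan $\Sigma^{(g)}$ is smooth, and $v_i$ is the sum of the elements of $F_i^{(g)}$.
If $g<\tau(i)$, then $F_i^{(g)}=\{e_j\mid j\in J_i\}$.
\item Over $U$, the variety $X^{(g)}$ is the base change of the toric variety of $\Sigma^{(g)}$, and $Z_i^{(g)}$ is the inverse image of the orbit closure of $\Cone(F_i^{(g)})$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $g$, for all charts at once.
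Write $F_i=F_i^{(g-1)}$.
The vector $v_g$ is not yet a generator, since the sets $J_i$ are distinct and have at least two elements.
So $|F_g|\ge2$, and the subdivision at $v_g=\sum_{f\in F_g}f$ is the smooth blowup along the orbit closure of $\Cone(F_g)$.

If $F_g\not\subseteq F_i$, then $F_i^{(g)}=F_i$, and the new orbit closure is the strict transform of the old one.
If $F_g\subseteq F_i$, then $F_i^{(g)}=(F_i\setminus F_g)\cup\{v_g\}$, and the new orbit closure is the inverse image of the old one, which is a projective bundle over it.
The second case implies $v_g\le v_i$, and hence $\tau(i)\le g$.
This proves (1).

The variety $Z_i^{(g-1)}$ is irreducible, because it is obtained from $Z_i$ by taking strict transforms and projective bundles.
Its part over $U$ is nonempty and \'etale over the orbit closure of $\Cone(F_i)$.
Hence it lies in $Z_g^{(g-1)}$ exactly when $F_g\subseteq F_i$.
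Now (2) follows, since blowups, inverse images and strict transforms commute with \'etale base change.
\end{proof}

Thus $\pi$ is a composite of $n$ blowups along smooth subvarieties of the smooth locus, each of codimension at least two.
Every Cartier divisor on $\tilde X$ is the sum of a pullback from $X$ and an integral combination of the $E_i$, and the $E_i$ form a basis of $N^1(\tilde X/X)$.
We identify $N_1(\tilde X/X)$ with $\RR^n$ by intersecting with them.
For $a\in\RR^n$, put $H_a=-\sum a_iE_i$.
We say that $a$ is \emph{nef} if $H_a$ is $\pi$-nef.

Every $w\in\RRp^d$ is a unique positive combination of the generators of one cone of $\Sigma$.
Let $t_i(w)$ be the coefficient of $v_i$ in this combination, and put
\[
t(w)=(t_1(w),\dotsc,t_n(w)),\qquad \Phi_a(w)=\sum_ia_it_i(w).
\]
The vector $t(w)$ is integral if $w$ is.
For an admissible order, the $i$-th subdivision takes place along $\sigma(J_i)$, so $t(w)$ is given by the recursion in \eqref{eq:greedy}.
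This is the greedy algorithm for a packing problem, as in \cite{HKS}.

Let $\NEb_U\subseteq\RR^n$ be the relative cone of curves of the toric variety of $\Sigma$.

\begin{lem}\label{lem:compare}
In Setting~\ref{set:main}, the cone $\NEb(\tilde X/X)$ contains $\NEb_U$ for every chart $U$.
It is the sum of these cones over any finite set of charts covering $\bigcup_iZ_i$.
If $a$ is nef, then $a\ge0$, and in every chart $\Phi_a$ is superadditive and satisfies
\begin{equation}\label{eq:packing}
\sum_ia_ix_i\le\Phi_a(w)\qquad\text{whenever $x\ge0$ and }\sum_ix_iv_i\le w.
\end{equation}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:model}, each fiber of $\pi$ over $U$ is isomorphic to a fiber of the toric model, compatibly with intersection vectors.
So every contracted curve over $U$ has its class in $\NEb_U$.
Conversely, the wall curves lift to $\pi^{-1}(p)$.
By (T1), this proves the first two assertions.

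If $a$ is nef, then $\Phi_a$ is concave by (T3), and hence superadditive.
As $\Phi_a(e_j)=0$, it is nonnegative.
Since $\Phi_a(v_i)=a_i$, we obtain $a\ge0$ and \eqref{eq:packing}.
\end{proof}

The argument of \cite[Theorem~5.3]{Mas} now applies to every order.

\begin{cor}\label{cor:bpf}
In Setting~\ref{set:main}, every $\pi$-nef Cartier divisor is $\pi$-base-point-free, and every face of $\NEb(\tilde X/X)$ has a contraction over $X$.
\end{cor}

\begin{proof}
Up to a pullback, the divisor is $H_a$ with $a$ integral and nef.
Over each chart it is the pullback of a nef toric divisor, which is base-point-free by (T3).
The cone is rational polyhedral by Lemma~\ref{lem:compare}, so each face is cut out by such a divisor.
The Stein factorization of the associated morphism is the contraction.
\end{proof}

\begin{exa}\label{exa:new}
In $\AA^4$, take $J_1=\{1,2\}$, $J_2=\{2,4\}$, $J_3=\{3,4\}$ and $J_4=\{1,2,3\}$.
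Then
\[
t(1,1,0,1)=\eps_1,\qquad t(0,1,1,1)=\eps_2,\qquad t(1,1,1,1)=\eps_1+\eps_3.
\]
An admissible order puts $Z_4$ before $Z_1$.
If it gives the same fan, then the first two equalities force it to be $Z_4,Z_1,Z_2,Z_3$.
That order gives $t(1,1,1,1)=\eps_4$.
So no admissible order produces this variety over $\AA^4$.
\end{exa}

\section{Stratum generators of the relative cone of curves}\label{sec:cone}

In this section, we define the stratum classes and prove Theorem~\ref{intro:cone}.

\subsection{Stratum classes}

\begin{defi}\label{def:class}
In Setting~\ref{set:main}, let $(I,S)$ be a stratum, and put $g=\min I$.
In a chart at a point of $S$, write $F_i=F_i^{(g-1)}$ and set
\[
\cP_I=\{v_i\mid i\in I\setminus\{g\}\}\cup\Bigl(F_g\setminus\bigcup_{i\in I\setminus\{g\}}F_i\Bigr),
\qquad
\gamma(I,S)=\sum_{u\in\cP_I}t(u)-t\Bigl(\sum_{u\in\cP_I}u\Bigr).
\]
\end{defi}

For an admissible order, this is formula \eqref{eq:greedy}.

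\begin{lem}\label{lem:class}
The vector $\gamma(I,S)$ does not depend on the chart, and it lies in $\NEb(\tilde X/X)$.
\end{lem}

\begin{proof}
The construction takes place in the face $\sigma(J)$, where $J=\bigcup_{i\in I}J_i$.
This face is subdivided only at the $v_h$ with $J_h\subseteq J$, that is, with $Z_h\supseteq S$.
For a nonempty set $T$ of such indices, $|\bigcup_{h\in T}J_h|$ is the codimension of the component of the smooth scheme $Z_T$ that contains $S$.
By inclusion and exclusion, these numbers determine the sets $J_h\subseteq J$ up to a relabeling of $J$.
This proves the independence.

For nef $a$, superadditivity gives $H_a\cdot\gamma(I,S)=\Phi_a(\sum u)-\sum\Phi_a(u)\ge0$.
The second assertion follows by duality.
\end{proof}

\subsection{Extremal wall relations}

Fix a chart and a wall curve $C$ spanning an extremal ray $R$ of $\NEb_U$.
Let $\cU$ be the set of generators of the two adjacent maximal cones.
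Let $\cP$ and $\cN$ be the sets of $u\in\cU$ with $b_u>0$ and $b_u<0$, respectively.
The next lemma is due to Reid \cite[\S2]{Reid}; we include a proof for our situation.

\begin{lem}\label{lem:reid}
For every $u\in\cP$, we have $b_u=1$, and $\sigma_u=\Cone(\cU\setminus\{u\})$ is a maximal cone of $\Sigma$.
\end{lem}

\begin{proof}
This is clear for the two generators $u_\pm$ off the wall.
Let $u$ be another element of $\cP$.
Choose a concave $\Phi$ whose divisor vanishes on $\NEb_U$ exactly along $R$.
It agrees with one linear function on $\sigma_{u_+}\cup\sigma_{u_-}$, and hence, by concavity, on $\Cone(\cU)$.

By the wall relation, $u$ and $u_+$ lie strictly on opposite sides of the facet $\Cone(\cU\setminus\{u,u_+\})$ of $\sigma_{u_+}$.
So this facet is a wall across which $\Phi$ is linear, and its curve has class in $R$.
Its wall relation is therefore a multiple of that of $C$.
The factor is $1/b_u$, because the coefficient of $u$ must be $1$.
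Integrality of the coefficient of $u_+$ gives $b_u=1$.
Since $u_+$ occurs in this relation and is not in $\sigma_{u_+}$, the other cone adjacent to the new wall is $\sigma_u$.
\end{proof}

Put
\[
P=\{i\mid v_i\in\cP\},\qquad
w=\sum_{u\in\cP}u=\sum_{u\in\cN}|b_u|u,\qquad
k_h=t_h(w).
\]
Then $C_i=1$ and $k_i=0$ for $i\in P$, and $C_h=-k_h$ for $h\notin P$.

\begin{prop}\label{prop:structure}
There are indices $g\le s$ with the following properties, where $F_i=F_i^{(g-1)}$.
\begin{enumerate}
\item We have $\cP=\cP_I$ for $I=\{g\}\cup\{i\in P\mid i>g\}$.
For each $i\in I\setminus\{g\}$, some element of $F_g\cap F_i$ lies in no $F_{i'}$ with $i'\in I\setminus\{g,i\}$.
\item We have $k_s=1$ and $Z_s\subseteq Z_g$.
\item We have $\sum_{h\ne s}k_hv_h\le\sum_{i\in P}v_i$.
\item For every index $b$,
\[
\sum_{h\ne s,\ \tau(h)=b}k_h\le\bigl|\{i\in P\mid\tau(i)\le b\}\bigr|.
\]
\end{enumerate}
\end{prop}

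\begin{proof}
Let $g$ be the least index such that no cone of $\Sigma^{(g)}$ contains $\cU$.
Let $\sigma$ be the maximal cone of $\Sigma^{(g-1)}$ containing $\cU$.
It is subdivided at step $g$, so its generators include $F_g$.
Let $y_f$ be the coordinate functions for the basis of generators $f$ of $\sigma$.
By Proposition~\ref{prop:model}, they take only the values $0$ and $1$ on $\cU$.
Put $\underline y=\min_{f\in F_g}y_f$.
Step $g$ divides $\sigma$ into the cones $\{y_f=\underline y\}$ for $f\in F_g$.

For $u\in\cP$, the cone $\sigma_u$ lies in one of these, say the one with $f=f_u$.
Then $y_{f_u}=\underline y$ on $\cU\setminus\{u\}$.
By the choice of $g$, this equality fails at $u$, so $y_{f_u}(u)=1$ and $\underline y(u)=0$.
As this holds for all $u\in\cP$, we obtain
\begin{equation}\label{eq:private}
y_{f_u}(u)=1,\qquad y_{f_u}(u')=0\quad(u'\in\cP\setminus\{u\}).
\end{equation}
Applying $y_{f_u}$ to $w$ gives $1=\sum_{z\in\cN}|b_z|\,\underline y(z)$.
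So exactly one $z\in\cN$ has $\underline y(z)=1$, and $b_z=-1$.
This $z$ is not a generator of $\sigma$.
Hence $z=v_s$ with $s\ge g$ and $F_g\subseteq F_s$, which proves (2).

We have $v_g\notin\cP$ because $\underline y(v_g)=1$.
So each $u\in\cP$ is either some $v_i$ with $i>g$ or a generator of $\sigma$.
In the latter case \eqref{eq:private} shows that $u=f_u$, and that $u$ lies in no $F_i$ with $i\in I\setminus\{g\}$.
Conversely, every $f\in F_g$ occurs in $v_s$, hence in $w$, hence in some member of $\cP$.
Together with \eqref{eq:private}, this proves (1).
The $e_j$ that belong to $\cP$ lie in $F_g\subseteq F_s$, so their sum is at most $v_s$.
This proves (3).

For (4), we may assume that some $h\ne s$ has $k_h>0$ and $\tau(h)=b$.
Then $J_b\subseteq J_h$.
Since $\tau(b)=b$, no cone of $\Sigma^{(b)}$ contains $\sigma(J_b)$.
Let $\cP_0=\{v_i\in\cP\mid\tau(i)\le b\}$.
By Proposition~\ref{prop:model}, a cone of $\Sigma^{(b)}$ that contains a member of $\cP\setminus\cP_0$ contains every $e_j$ in its support.

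Choose $u\in\cP$, in $\cP_0$ if possible.
Let $\bar\sigma_u$ be the cone of $\Sigma^{(b)}$ containing $\sigma_u$, and choose $j\in J_b$ with $e_j\notin\bar\sigma_u$.
Every member of $\cP\setminus(\cP_0\cup\{u\})$ has $j$-th coordinate zero.
If $\cP_0\ne\emptyset$, then $w_j\le|\cP_0|$.
This proves (4), since its left side is at most $w_j$.

It remains to rule out $\cP_0=\emptyset$.
In that case $w_j\ge k_h\ge1$ forces $w_j=u_j=1$.
So $u\notin\bar\sigma_u$, and hence $g\le b$.
The expansion of $u$ in $\sigma$ is therefore its standard expansion, and $f_u=e_{j'}$ for some $j'$ in the support of $u$.
We have $j'\in J_s$.
We also have $e_{j'}\notin\bar\sigma_u$, because $y_{f_u}=\underline y$ on $\bar\sigma_u$.
For $u'\in\cP\setminus\{u\}$, the cone $\bar\sigma_{u'}$ contains $u$, so it has both $e_j$ and $e_{j'}$ as generators.
It shares a facet with $\bar\sigma_u$, and therefore $j=j'$.
Then $w_j\ge k_h+k_s\ge2$, a contradiction.
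\end{proof}

\begin{thm}\label{thm:cone}
In Setting~\ref{set:main}, the stratum classes generate $\NEb(\tilde X/X)$.
Every extremal ray is spanned by a curve $C\cong\PP^1$ whose class is a stratum class and satisfies the inequalities of Theorem~\ref{intro:cone}.
If the order is admissible, then $C$ is elementary.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:compare}, the cone is polyhedral, and each of its extremal rays is an extremal ray of some $\NEb_U$.
The cone contains no line, as $\pi$ is projective.
Lift a wall curve spanning the ray to $C\subseteq\pi^{-1}(p)$.
By Proposition~\ref{prop:structure}(1), its class is $\gamma(I,S)$, where $S$ is the component of $Z_I$ through $p$.
With Lemma~\ref{lem:class}, this proves the generation.
Parts (2) and (4) of the proposition give the inequalities.

For an admissible order, (2) gives $s=g$.
Moreover, $F_g$ consists of coordinate vectors, so $P=I\setminus\{g\}$.
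Then (4) shows that $C_h=0$ for $h<g$ and that $C$ is elementary.
\end{proof}

\begin{cor}\label{cor:connected}
In Setting~\ref{set:main}, the number $r(\tilde X/X)$ is at most the number of strata.
If every nonempty $Z_I$ is connected, then $r(\tilde X/X)<2^n$.
For $n\ge3$ and $m=\lfloor(n-1)/2\rfloor$, some such configuration has $r(\tilde X/X)\ge\binom{n-1}{m}$.
\end{cor}

\begin{proof}
Only the last assertion needs proof.
In $\AA^{2n-1}$, take $Z_1=V(x_1,\dotsc,x_n)$ and $Z_i=V(x_i,y_i)$ for $i\ge2$.
Remove the points lying on more than $m$ of $Z_2,\dotsc,Z_n$.
By \eqref{eq:greedy}, the stratum classes are the $-\eps_i$ and the vectors $-\eps_1+\sum_{i\in T}\eps_i$ with $T\subseteq\{2,\dotsc,n\}$ and $|T|\le m$.
For $|T|=m$, the ray of the latter vector is cut out by $H_a$, where $a_1=2m$, $a_i=2$ on $T$, and $a_i=1$ elsewhere.
\end{proof}

\section{The number of extremal rays}\label{sec:count}

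This section proves Theorem~\ref{intro:count}.
Throughout, $n$ is large, implied constants are absolute, and $c$ is a positive absolute constant that may change from line to line.

\subsection{Bell sequences}\label{ss:bell}

For $x\in\ZZ^n$, let $\nu_h(x)$ be the number of ones among $x_1,\dotsc,x_h$.
Let $\cB_n$ be the set of \emph{Bell sequences}, that is, of vectors with $-\nu_{h-1}(x)\le x_h\le1$ for all $h$.
They encode the partitions of $\{0,\dotsc,n\}$: the entry $x_h=1$ means that $h$ starts a block, and $x_h=-l$ means that $h$ joins the $(l+1)$-th block.
Thus $|\cB_n|=B_{n+1}$.

Following \cite{Stam}, throw balls $0,\dotsc,n$ independently and uniformly into $K$ urns, and partition the balls by urn.
A sequence with $q$ ones occurs with probability
\[
\mu_K(x)=(K-1)(K-2)\dotsm(K-q)/K^n.
\]
We use this formula to define a measure $\mu_K$ on all of $\ZZ^n$.
With $\omega_K=K^n/(e\,(K-1)!)$, we have $\sum_{K\ge1}\omega_K\mu_K(x)=1$.
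Hence, for every finite $\cF\subseteq\ZZ^n$,
\begin{equation}\label{eq:stam}
|\cF|=\sum_K\omega_K\,\mu_K(\cF),\qquad\text{and in particular}\qquad B_{n+1}=\sum_K\omega_K.
\end{equation}

Put $\kappa=n/\log n$ and $\cK_n=\ZZ\cap[\kappa/2,1.2\kappa]$.
The ratio $\omega_{K+1}/\omega_K=(1+1/K)^n/K$ is at least $2$ for $K\le\kappa$, and at most $1/2$ for $K\ge1.1\kappa$.
Therefore
\begin{equation}\label{eq:tail}
\sum_{K\notin\cK_n}\omega_K\le e^{-c\kappa}B_{n+1}.
\end{equation}

For $K\in\cK_n$, call a property of Bell sequences \emph{typical} if it fails with probability at most $e^{-c\sqrt n}$.
The mean of $\nu_h+1$ is $K(1-(1-1/K)^{h+1})$, and moving one ball changes $\nu_h$ by at most one.
By the bounded differences inequality \cite{McD}, a deviation of $\lambda$ from the mean has probability at most $2e^{-2\lambda^2/(h+1)}$.
So it is typical that
\begin{equation}\label{eq:occupied}
\nu_K\ge0.6K,\qquad \nu_{2K}-\nu_K\ge0.2K.
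\end{equation}
We use Chernoff's bounds for binomial variables without further comment.

\subsection{Inequalities on the nef cone}

The fibers of $\tau$ will be called \emph{groups}.
An index $i$ is \emph{single} if it is alone in its group, in which case $\tau(i)=i$.
It is \emph{free} if, in addition, $Z_i$ lies in no other center.

\begin{lem}\label{lem:split}
In a chart, let $T$ be a nonempty set of free indices such that the $v_h$ with $h\in T$ span a cone of $\Sigma$.
Put $i=\min T$ and $J=\bigcup_{h\in T}J_h$.
\begin{enumerate}
\item If $b\ne i$ and $J_b\subseteq J$, then $\tau(b)>i$.
\item If $z\in\sigma(J)$ and $z_j=0$ for some $j\in J_i$, then $\Phi_a(v_i+z)=a_i+\Phi_a(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Some cone of $\Sigma^{(i-1)}$ contains all $v_h$ with $h\in T$.
By Proposition~\ref{prop:model}, it has $\sigma(J)$ as a face.
So $\sigma(J)$ contains no $v_h$ with $h<i$.
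In (1) it contains $v_{\tau(b)}$, so $\tau(b)\ge i$.
Equality is impossible because $i$ is single.

For (2), the cone $\RRp v_i+\sigma(J\setminus\{j\})$ belongs to $\Sigma^{(i)}$.
Its points outside the facet $\sigma(J\setminus\{j\})$ have positive coordinates on all of $J_i$.
By (1), no $v_b$ with $b>i$ is such a point.
Hence the subdivision of this cone in $\Sigma$ is the join of $v_i$ with the subdivision of the facet.
\end{proof}

The next proposition shows that a very negative entry of one extremal class constrains all nef divisors.

\begin{prop}\label{prop:doubling}
In Setting~\ref{set:main}, let $C$, $P$ and $s$ be as in Proposition~\ref{prop:structure}, and put $x=[C]+\eps_s$.
Let $\delta$ be a positive integer, and assume that some index $h$ satisfies $x_h<0$ and $|P|+x_h<\delta$.
Let $A\subseteq P$ be a nonempty set of free indices.
Let $\ell$ be the number of indices $b$ with $\tau(b)>\min A$ and $-\delta<x_b\le0$.
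Then $A$ contains indices $i_1<\dotsb<i_m$ with
\[
m\ge\frac12\Bigl(\frac{|A|}{2\delta}-3\ell-3\Bigr)
\]
such that $a_{i_l}\ge2a_{i_{l+1}}$ for every nef $a$ and every $l<m$.
\end{prop}

\begin{proof}
Let $j\in J_h$.
By Proposition~\ref{prop:structure}(3), fewer than $\delta$ indices $i\in P$ have $j\notin J_i$.
For the same reason,
\begin{equation}\label{eq:small}
-\delta<x_b\le0\qquad\text{if $b\notin P\cup\{h\}$ and $J_b\cap J_h\ne\emptyset$}.
\end{equation}

Each $i\in A$ is free, so we can choose $j(i)\in J_h\setminus J_i$.
Join distinct $i,i'\in A$ by an edge if $j(i)\notin J_{i'}$ or $j(i')\notin J_i$.
There are at most $(\delta-1)|A|$ edges.
By Tur\'an's theorem, there is an independent set $A'$ with $|A'|\ge|A|/(2\delta)$.
For $i,i'\in A'$, we have $j(i)\in J_{i'}$ if and only if $i\ne i'$.
We may assume that $|A'|\ge4$.
Then any three of the $v_i$ with $i\in A'$ span a cone of $\Sigma$, by Lemma~\ref{lem:reid}.

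For a triple $i<i'<i''$ in $A'$, put
\[
z=(v_{i'}+v_{i''}-v_i)^+,\qquad z^\circ=\sum_bt_b(z)v_b\le z.
\]
The vector $z$ equals $2$ at $j(i)$, equals $0$ at $j(i')$ and $j(i'')$, and equals $1$ on the rest of $j(A')$.
Call the triple \emph{good} if $z^\circ$ vanishes at some $j^*\in j(A')\setminus\{j(i'),j(i'')\}$, and \emph{bad} otherwise.

We first show that a good triple satisfies $a_i\ge2a_{i''}$ for every nef $a$.
We have $v_{i'}+v_{i''}\le v_i+z$, and $z$ vanishes at $j(i')\in J_i$.
So \eqref{eq:packing} and Lemma~\ref{lem:split} give
\[
a_{i'}+a_{i''}\le a_i+\Phi_a(z).
\]
Put $z'=(v_{i''}+z^\circ-v_{i'})^+$.
Since $z^\circ\le v_{i'}+v_{i''}$ and $j^*\in J_{i'}\cap J_{i''}$, the support of $z'$ lies in $J_{i''}\setminus\{j^*\}$.
This set contains no $J_b$, because $i''$ is free.
Hence $\Phi_a(z')=0$.
From $v_{i''}+z^\circ\le v_{i'}+z'$ we obtain in the same way
\[
a_{i''}+\Phi_a(z)\le a_{i'}.
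\]
The sum of the two inequalities is $2a_{i''}\le a_i$.

We next show that there are at most $\ell+1$ pairwise disjoint bad triples.
Let $b$ satisfy $t_b(z)>0$.
Then $J_b\subseteq J_{i'}\cup J_{i''}$.
Also $b\ne i',i''$, since $z$ vanishes at $j(i'')\in J_{i'}$ and at $j(i')\in J_{i''}$.
Lemma~\ref{lem:split} gives $\tau(b)>i'$.

Moreover, $b\notin P$.
To see this, let $g$ be as in Proposition~\ref{prop:structure}, and recall that $g\notin P$.
If $g>i'$, then $v_i,v_{i'}\in F_g$, so $v_g\ge v_i+v_{i'}$.
This fails at the coordinate $j(i'')$.
Hence $g<i'$, and the sets $F_b$, $F_{i'}$, $F_{i''}$ consist of coordinate vectors.
Thus $F_b\subseteq F_{i'}\cup F_{i''}$, and Proposition~\ref{prop:structure}(1) excludes $b\in P$.

Now restrict all vectors to the coordinates in $j(A')$.
The vector $v_h$ becomes $\mathbf 1=(1,\dotsc,1)$.
By \eqref{eq:small}, each $z^\circ$ lies in the span of $\mathbf 1$ and of the vectors $v_b$ counted by $\ell$.
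For a bad triple, the integral vector $z^\circ-\mathbf 1$ is nonzero and supported in $\{j(i),j(i'),j(i'')\}$.
So disjoint bad triples give linearly independent vectors in a space of dimension at most $\ell+1$.

Remove from $A'$ a maximal family of disjoint bad triples.
At least $|A'|-3\ell-3$ indices remain, and all their triples are good.
Taking every second remaining index proves the proposition.
\end{proof}

\subsection{The upper bound}

In this subsection, we list the indices by increasing $\tau$ and read all vectors in this order.
The groups are then intervals.
Let $\Omega$ be the set of integer vectors $x$ with entries at most $1$ such that, for each group $\Gamma$, the sum $\sum_{h\in\Gamma}(-x_h)^+$ is at most the number of ones in $\Gamma$ and the earlier groups.
For an admissible order, $\Omega=\cB_n$.

The \emph{profile} of a vector consists of its entries at the single indices and its number of ones in each group.
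Every profile that occurs in $\Omega$ occurs in $\cB_n$.
Given a profile and a group $\Gamma$, let $\nu$ be the number of ones before $\Gamma$, let $q$ be the number of ones in $\Gamma$, and put $k=|\Gamma|-q$.
Set
\[
\lambda_{\Gamma,l}=\frac{1+(\nu+q)/l}{1+\nu+q/2}\quad(1\le l\le k),\qquad
\theta=\prod_\Gamma\prod_{l=2}^k\lambda_{\Gamma,l}.
\]
Every factor of $\theta$ is at most $1$.

\begin{lem}\label{lem:profile}
The number of vectors in $\Omega$ with a given profile is at most $(n+1)\theta$ times the number of Bell sequences with that profile.
\end{lem}

\begin{proof}
Both numbers are products over the groups with more than one element.
For $\Omega$, the factor of $\Gamma$ is $\binom{q+k}{k}\binom{\nu+q+k}{k}$.
For $\cB_n$, it is
\[
\sum_{k_0+\dotsb+k_q=k}\ \prod_{i=0}^q(1+\nu+i)^{k_i}
=\binom{q+k}{k}\,\mathbb E\Bigl(\sum_{i=0}^q\zeta_i(1+\nu+i)\Bigr)^k,
\]
where $\zeta$ is uniform on the standard $q$-simplex.
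Here we use $\mathbb E\prod\zeta_i^{k_i}=q!\prod k_i!/(q+k)!$.
By Jensen's inequality, the expectation is at least $(1+\nu+q/2)^k$.
So the ratio of the two factors is at most $\prod_{l=1}^k\lambda_{\Gamma,l}$.
Finally, $\lambda_{\Gamma,1}\le(1+\nu+q)/(1+\nu)$, and the product of these bounds over all groups telescopes to at most $n+1$.
\end{proof}

Since $\mu_K$ depends only on the profile, we have $\mu_K(\Omega)\le n+1$ for all $K$.
For $K\in\cK_n$, we also have the following.
\begin{enumerate}
\item[($*$)] Given a typical property, the vectors of $\Omega$ that share their profile with no Bell sequence having this property have total measure at most $e^{-c\sqrt n}$.
\end{enumerate}

\begin{thm}\label{thm:upper}
In Setting~\ref{set:main}, we have $r(\tilde X/X)\le B_ne^{-c\sqrt n}$ for large $n$.
\end{thm}

\begin{proof}
For each extremal ray, choose a curve $C$ and an index $s$ as in Proposition~\ref{prop:structure}.
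Fix $s$, and let $\cF$ be the set of the resulting vectors $[C]+\eps_s$.
By part (4) of that proposition, $\cF\subseteq\Omega$.
By \eqref{eq:stam}, \eqref{eq:tail} and $B_{n+1}\le(n+1)B_n$, it suffices to prove
\begin{equation}\label{eq:goal}
\mu_K(\cF)\le e^{-c\sqrt n}\qquad(K\in\cK_n).
\end{equation}
Fix such a $K$.
We discard all vectors with at least $K$ ones, since they have measure zero.
Call an index \emph{late} if it is not among the first $K$ in our list.

\smallskip
\emph{Step 1: we may assume that fewer than $\sqrt n$ late indices are not single.}
Otherwise there are at least $(\sqrt n-1)/3$ disjoint pairs of late indices, each pair within one group.
Condition on the balls $0,\dotsc,K$, with $\nu_K\ge0.6K$.
Each pair falls into the urns occupied by these balls with probability at least $0.36$, independently of the other pairs.
So it is typical that $\nu_K\ge0.6K$ and that at least $\sqrt n/10$ pairs have two nonpositive entries.

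Consider the profile of such a sequence.
If all indices of $\Gamma$ are late, then $\nu\ge0.6K$ and $1+\nu+q\le K$, so $\lambda_{\Gamma,l}\le0.7$ for $l\ge2$.
At most one other group contains a late index.
It has $\nu+q\ge0.6K$, so $\lambda_{\Gamma,l}\le0.7$ for $l\ge3$.
Hence $\theta\le0.7^{\sqrt n/10-1}$.
Lemma~\ref{lem:profile} and ($*$) now give $\mu_K(\Omega)\le e^{-c\sqrt n}$, which implies \eqref{eq:goal}.

\smallskip
\emph{Step 2: we may assume that fewer than $3\sqrt n$ late single indices are not free.}
Suppose otherwise.
Assign to each such $i$ an index $b$ for which $Z_b\supsetneq Z_i$ is maximal among the centers.
Then $\tau(b)>\tau(i)$, so $b$ is late.
For each $b$, pair off the indices assigned to $b$, together with $b$ itself if it is single.
By Step~1, this gives at least $\sqrt n$ disjoint pairs of late single indices, and the two centers of each pair lie in a common center.

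Let $x\in\cF$, and let $\{i,i'\}$ be such a pair with $x_i,x_{i'}<0$.
In the chart of the corresponding curve, $J_i\cap J_{i'}\ne\emptyset$.
So Proposition~\ref{prop:structure}(3) gives $|x_i|+|x_{i'}|<K$.
On the other hand, after conditioning as in Step~1, each pair of a random Bell sequence has both entries at most $-K/2$ with probability at least $0.01$, independently.
It is typical that some pair does, and \eqref{eq:goal} follows from ($*$).

\smallskip
\emph{Step 3: we may assume that there are late free indices $i_1<\dotsb<i_m$ with $m\ge\sqrt n$ and $a_{i_l}\ge2a_{i_{l+1}}$ for all nef $a$.}
Put $L=\lceil K/(1000\sqrt n)\rceil$.
The following properties depend only on the profile, and we claim that they are typical:
\begin{enumerate}
\item[(a)] at least $K/6$ late free indices $i$ have $x_i=1$;
\item[(b)] at most $\sqrt n$ single indices $b$ have $-2L<x_b\le0$;
\item[(c)] some single index $h$ has $x_h\le-(K-2L)$.
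\end{enumerate}
Property (a) follows from \eqref{eq:occupied} and Steps 1 and~2.
The number in (b) is dominated by a binomial variable with mean $2nL/K\le\sqrt n/100$.
For (c), the probability that at least $L$ urns are empty after ball $\lceil0.9n\rceil$ is at most
\[
\binom KL e^{-0.9nL/K}\le\bigl(1000e\,n^{1/2}n^{-3/4}\bigr)^L\le e^{-c\sqrt n}.
\]
If fewer are empty, then each of the at least $n/20$ remaining single indices satisfies (c) with conditional probability at least $L/K$.
All of them fail with probability at most $e^{-nL/(20K)}\le e^{-c\sqrt n}$.

By ($*$), either \eqref{eq:goal} holds or some $x\in\cF$ satisfies (a)--(c).
Apply Proposition~\ref{prop:doubling} to this $x$, with $\delta=2L$ and with $A$ the set in (a).
We have $|A|/(2\delta)\ge40\sqrt n$.
By (b) and Step~1, we have $\ell\le2\sqrt n$.
This gives the required indices.

\smallskip
\emph{Step 4: conclusion.}
Let $\Omega'$ be the set of $x\in\Omega$ with at least $0.6K$ ones before $i_1$.
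Call $i_l$ \emph{active} for $x$ if $-2\lfloor K/4\rfloor<x_{i_l}\le0$.
At an active index we may exchange the values $0\leftrightarrow-1$, $-2\leftrightarrow-3$, and so on, without leaving $\Omega'$ or changing $\mu_K$.
These exchanges partition $\Omega'$ into boxes of size $2^{m'}$, where $m'$ is the number of active indices.

A box contains at most one element of $\cF$.
Indeed, two elements would give curves $C,C'$ on different extremal rays such that $[C]-[C']$ is supported on $\{i_1,\dotsc,i_m\}$ and has entries in $\{0,\pm1\}$.
We may assume that its first nonzero entry is $-1$.
By Step~3, every nef $H_a$ is nonnegative on $[C]-[C']$.
So this class lies in $\NEb(\tilde X/X)$, contrary to the extremality of $[C]$.

It is typical that a Bell sequence has at least $0.6K$ ones before $i_1$ and at least $m/4$ active indices.
Both conditions depend only on the profile.
By ($*$),
\[
\mu_K(\cF)\le e^{-c\sqrt n}+2^{-m/4}\mu_K(\Omega),
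\]
which proves \eqref{eq:goal}.
\end{proof}

\subsection{Simultaneous realization of extremal rays}

By Corollary~\ref{cor:connected}, the lower bound requires intersections with many components.
We first show that coordinate configurations can be prescribed at finitely many points while the centers remain irreducible.

\begin{lem}\label{lem:glue}
Let $n\ge2$, and let $\Lambda$ be a nonempty finite set.
For $\lambda\in\Lambda$, let $J_1^\lambda,\dotsc,J_n^\lambda$ be finite sets, none containing another.
Assume that $|J_i^\lambda|=n_i\ge2$ is independent of $\lambda$.
Then there is a configuration as in Setting~\ref{set:main}, with no center containing another, such that $X$ is open in an affine space and is covered by charts $U_\lambda$ with the coordinate sets $J_i^\lambda$.
\end{lem}

\begin{proof}
Regard all $J_i^\lambda$ as subsets of one set $\{1,\dotsc,d\}$.
Consider reduced closed subsets $Z_1,\dotsc,Z_n$ of an affine space with distinct marked points $p_\lambda$.
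Call such a system \emph{correct} if each $p_\lambda$ has a regular system of parameters in which every $Z_i$ has ideal $(x_j\mid j\in J_i^\lambda)$.
For distinct points $p_\lambda$ on the diagonal line of $\AA^d$, the sets $Z_i=\bigcup_\lambda(p_\lambda+V(x_j\mid j\in J_i^\lambda))$ form a correct system.
We make them irreducible one at a time.

Fix $i$.
By the Chinese remainder theorem and Nakayama's lemma, there are polynomials $f=(f_1,\dotsc,f_{n_i})$ that generate the ideal of $Z_i$ at every $p_\lambda$.
The germ of $Z_i$ at $p_\lambda$ lies in no other $Z_h$.
By prime avoidance, some polynomial $\psi$ vanishes on all $Z_h$ with $h\ne i$ and on none of these germs.
Add variables $y=(y_1,\dotsc,y_{n_i})$.
Replace $p_\lambda$ by $(p_\lambda,0)$, each $Z_h$ with $h\ne i$ by $Z_h\times\AA^{n_i}$, and $Z_i$ by the closure of
\[
\{\psi\ne0,\ f=\psi y\}.
\]
This set is a graph over an open subset of the old affine space, so it is irreducible.

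We check that the new system is correct.
At $p_\lambda$, write $f=G\cdot(x_j)_{j\in J_i^\lambda}$ with an invertible matrix $G$.
Put $x_j'=x_j-\psi\,(G^{-1}y)_j$ for $j\in J_i^\lambda$, and $x_j'=x_j$ otherwise.
Since $\psi(p_\lambda)=0$, the $x_j'$ and $y$ form a regular system of parameters.
The germ $V(f-\psi y)=V(x_j'\mid j\in J_i^\lambda)$ is smooth.
It does not lie in $V(\psi)$, as its slice $y=0$ does not.
So it is the germ of the new $Z_i$.
For $h\ne i$, the ideal of $Z_h\times\AA^{n_i}$ contains $(x_j'\mid j\in J_h^\lambda)$, because it contains $\psi$.
These two ideals are prime and have the same height, so they are equal.

After treating every $i$, let $X$ be the union of charts at the marked points.
\end{proof}

Put $L=\lceil\sqrt n/\log n\rceil$, $n'=n-2L-1$ and $V_0=\{2,\dotsc,2L+1\}$.
We consider the vectors
\begin{equation}\label{eq:alpha}
\alpha=(-1,\underbrace{1,\dotsc,1}_{2L},x),\qquad x\in\cB_{n'}.
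\end{equation}
For such a vector, put $P=\{i\mid\alpha_i=1\}$ and $N=\{h>1\mid\alpha_h<0\}$.
For $h\in N$, put
\[
k_h=-\alpha_h,\qquad \delta_h=|\{i\in P\setminus V_0\mid i<h\}|-k_h\ge0.
\]

\begin{lem}\label{lem:blocks}
There is a partition of $\{2L+2,\dotsc,n\}$ into consecutive intervals $V_1,\dotsc,V_M$, with $M=O(\sqrt n)$, such that at least $B_ne^{-O(\sqrt n)}$ of the vectors \eqref{eq:alpha} satisfy
\[
|P\cap V_m|\le L\quad(1\le m\le M),\qquad
\sum_{h\in N}2^{-\delta_h/L}=O(\sqrt n).
\]
\end{lem}

\begin{proof}
Apply Section~\ref{ss:bell} with $n'$ in place of $n$.
By \eqref{eq:tail}, some $K\in\cK_{n'}$ has $\omega_K\ge B_{n'+1}/n$.
Give ball $i$ the weight $\rho_i=(1-1/K)^i$.

The probability that $L$ given balls all fall into empty urns is at most the product of their weights.
To see this, reveal the balls in reverse order.
A ball followed by $q$ of the given balls must avoid $q$ distinct urns, which has probability $1-q/K\le(1-1/K)^q$.

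The total weight is at most $K$.
So we can divide the balls $1,\dotsc,n'$ into $M\le12K/L+1$ intervals of weight at most $L/6$.
The probability that some interval contains at least $L$ ones is at most $M(L/6)^L/L!=o(1)$.

For given $h$ and $\delta$, the event that $h\in N$ and $\delta_h=\delta$ has probability at most $1/K$.
So the mean of $\sum_{h\in N}2^{-\delta_h/L}$ is at most $2nL/K$.
By Markov's inequality, this sum is at most $4nL/K=O(\sqrt n)$ with probability at least $1/2$.
By \eqref{eq:stam}, at least $\omega_K/3$ vectors satisfy both conditions.
Finally, $B_{n'+1}\ge n^{-2L}B_n=B_ne^{-O(\sqrt n)}$.
\end{proof}

\begin{thm}\label{thm:lower}
For large $n$, there is a configuration as in Setting~\ref{set:main}, with $X$ open in an affine space and no center containing another, such that $r(\tilde X/X)\ge B_ne^{-O(\sqrt n)}$.
\end{thm}

\begin{proof}
Let $\cG$ be the set of vectors given by Lemma~\ref{lem:blocks}.

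\smallskip
\emph{Step 1: a coordinate configuration for each $\alpha\in\cG$.}
For $h\in N$, define $b(h)$ by $h\in V_{b(h)}$.
Let $m(h)$ be the least $m\ge0$ with $|P\cap(V_1\cup\dotsb\cup V_m)|\ge k_h-L$.
Since each of $V_1,\dotsc,V_M$ contains at most $L$ ones, we have $m(h)<b(h)$ and
\begin{equation}\label{eq:mh}
k_h-L\le|P\cap(V_1\cup\dotsb\cup V_{m(h)})|\le k_h.
\end{equation}
If $m(h)\ge1$, then its minimality also gives
\begin{equation}\label{eq:gap}
\delta_h<(b(h)-m(h))L.
\end{equation}

Let $\cA_h$ be the family of subsets of $P\cap(V_0\cup\dotsb\cup V_{m(h)})$ that have exactly $k_h$ elements and contain all or none of $P\cap V_m$ for each $m\ge1$.
As $|V_0|=2L$, \eqref{eq:mh} shows that such a subset exists.
It can be chosen to omit any one set $P\cap V_m$ with $m\ge1$, or any one element of $V_0$.
So the members of $\cA_h$ have empty intersection.

The \emph{type} of a coordinate $j$ is the set $\{i\mid j\in J_i\}$.
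Define $n_i=2^n+\sum_{h>i}n_h$ by descending induction, and take the following coordinates:
\begin{itemize}
\item one of type $\{1,i\}$ for each $i\in P$;
\item for each $h\in N$, exactly $n_h$ coordinates of types $\{h\}\cup A$ with $A\in\cA_h$, each such type occurring;
\item for each $i\notin N$, as many of type $\{i\}$ as are needed to make $|J_i|=n_i$.
\end{itemize}
The number in the last item is positive.
Together with $\bigcap_{A\in\cA_h}A=\emptyset$, this shows that no $J_i$ contains another.
Let $\NEb_\alpha$ be the cone of this configuration.

For $T\subseteq P$, formula \eqref{eq:greedy} gives the class of the stratum with $I=\{1\}\cup T$:
\[
\alpha^T=-\eps_1+\sum_{i\in T}\eps_i-\sum_{h\in N}\Bigl(\min_{A\in\cA_h}|A\cap T|\Bigr)\eps_h.
\]
Indeed, $w-v_1$ vanishes on $J_1$ and on the coordinates of type $\{i\}$, and the sets $J_h$ with $h\in N$ are pairwise disjoint.
In particular, $\alpha=\alpha^P\in\NEb_\alpha$.

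\smallskip
\emph{Step 2: common weights.}
For $1\le m<M$, put
\[
\xi_m=\sum_{h\in N,\ m(h)\ge m}2^{m-b(h)},\qquad \eta_m=2+\lceil\xi_m\rceil.
\]
By \eqref{eq:gap}, we have $\sum_m\xi_m\le2\sum_{h\in N}2^{-\delta_h/L}$.
So $\sum_m\eta_m=O(\sqrt n)$, and there are $e^{O(\sqrt n)}$ possible sequences $(\eta_m)$.
Shrinking $\cG$ by this factor, we may assume that the sequence is the same for all $\alpha\in\cG$.

Put $u_M=2n^2$ and $u_m=2^{\eta_m}u_{m+1}$.
Define positive integers $\bar a_n,\dotsc,\bar a_2$ by
\[
\bar a_i=u_m+2n(n+1-i)\quad(i\in V_m,\ m\ge1),\qquad
\bar a_i=2\sum_{h>i}\bar a_h\quad(i\in V_0).
\]
They are all at most $e^{O(\sqrt n)}$.
Shrinking $\cG$ by another factor $e^{O(\sqrt n)}$, we may assume that both $\sum_{i\ge2}\bar a_i\alpha_i$ and $\sum_i\alpha_i^2$ are constant on $\cG$.
We still have $|\cG|\ge B_ne^{-O(\sqrt n)}$.

Lemmas \ref{lem:glue} and~\ref{lem:compare} give a configuration with
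\[
\NEb(\tilde X/X)=\sum_{\beta\in\cG}\NEb_\beta.
\]
It remains to show that every $\alpha\in\cG$ spans an extremal ray of this cone.

\smallskip
\emph{Step 3: a supporting divisor.}
Fix $\alpha\in\cG$.
Put $a_i=\bar a_i+\alpha_i$ for $i\ge2$, and $a_1=\sum_{i\ge2}a_i\alpha_i$.
For $\beta\in\cG$, Step~2 gives
\begin{equation}\label{eq:sphere}
H_a\cdot\beta=\sum_{i\ge2}\alpha_i(\alpha_i-\beta_i)=\tfrac12\|\alpha-\beta\|^2.
\end{equation}

From now on, $P$, $N$, $m(h)$, $\cA_h$ and $\xi_m$ refer to $\beta$.
On each $V_m$ with $m\ge1$, the $a_i$ are strictly decreasing and satisfy $u_m<a_i<2u_m$.
We claim that
\begin{equation}\label{eq:weights}
\begin{aligned}
a_i&>\sum_{h>i}a_h &&(i\in V_0),\\
a_i&>\sum_{m'>m}2u_{m'}+\sum_{h\in N,\ m(h)\ge m}a_h &&(i\in V_m,\ m\ge1).
\end{aligned}
\end{equation}
The first line follows from the definition of $\bar a_i$.
In the second line, the right side is zero for $m=M$.
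For $m<M$, we use $u_{m'}\le2^{m+1-m'}u_{m+1}$ to bound it by $4(1+\xi_m)u_{m+1}\le u_m$.

Let $\gamma$ be the class of a wall curve spanning an extremal ray of $\NEb_\beta$.
Let $I=\{g\}\sqcup T$ be as in Proposition~\ref{prop:structure}.
The order is admissible, so the first nonzero entry of $\gamma$ is $\gamma_g=-1$, and its positive entries are the ones on $T$.
Each $i\in T$ has a coordinate in $J_g\cap J_i$ that lies in no other $J_{i'}$ with $i'\in T$.

Assume first that $g\ge2$.
Then $H_a\cdot\gamma\ge a_g-\sum_{i\in T}a_i$, and we show that this number is positive.
If $g\notin P$, then no later $J_i$ meets $J_g$, so $T=\emptyset$.
If $g\in V_0$, then we use \eqref{eq:weights}.
Let $g\in P\cap V_m$ with $m\ge1$.
A coordinate shared by $J_g$ and a later $J_i$ has type $\{h\}\cup A$ with $m(h)\ge m$ and $P\cap V_m\subseteq A$.
So if $T$ contains some $i\in P\cap V_m$, then $T=\{i\}$, and $a_i<a_g$.
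Otherwise $T$ consists of indices $h\in N$ with $m(h)\ge m$ and of at most one index from each $P\cap V_{m'}$ with $m'>m$.
Again \eqref{eq:weights} applies.

Assume now that $g=1$.
Then $T\subseteq P$ and $\gamma=\beta^T$.
Adding an index $i\in P$ to $T$ raises $\min_{A\in\cA_h}|A\cap T|$ by at most one, and only if $i$ lies in a member of $\cA_h$.
By \eqref{eq:weights}, it therefore strictly lowers $H_a\cdot\beta^T$.
Hence $H_a\cdot\gamma\ge H_a\cdot\beta$, with equality only if $\gamma=\beta$.

With \eqref{eq:sphere}, we conclude that $H_a$ is $\pi$-nef and vanishes on $\NEb(\tilde X/X)$ exactly along $\RRp\alpha$.
These rays are distinct for distinct $\alpha\in\cG$, since $\alpha_1=-1$.
Thus $r(\tilde X/X)\ge|\cG|$.
\end{proof}

\begin{thebibliography}{McD89}

\bibitem[Beh46]{Behrend}
F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

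\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[CvR09]{CvR}
D.~A. Cox and C.~von Renesse, \emph{Primitive collections and toric varieties}, Tohoku Math. J. \textbf{61} (2009), 309--332.

\bibitem[Erd45]{Erdos}
P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem[HKS85]{HKS}
A.~J. Hoffman, A.~W.~J. Kolen, and M.~Sakarovitch, \emph{Totally-balanced and greedy matrices}, SIAM J. Algebraic Discrete Methods \textbf{6} (1985), 721--730.

\bibitem[Li09]{Li}
L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

\bibitem[Mas26]{Mas}
Y.~Masamura, \emph{Relative cone of curves and contractions of a successive blowup}, arXiv:2609.18936 (2026).

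\bibitem[MY26]{MY}
Y.~Masamura and T.~Yoshida, \emph{A construction of smooth varieties admitting small contractions}, arXiv:2601.13527 (2026).

\bibitem[McD89]{McD}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, 1989, Cambridge University Press, 1989, 148--188.

\bibitem[Rei83]{Reid}
M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and Geometry, Vol.~II, Progress in Mathematics 36, Birkh\"auser, 1983, 395--418.

\bibitem[Sta83]{Stam}
A.~J. Stam, \emph{Generation of a random partition of a finite set by an urn model}, J. Combin. Theory Ser. A \textbf{35} (1983), 231--240.

\end{thebibliography}

\end{document}
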